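# The Complete Spectrum of the Twisted Haldane–Shastry Chain and of Its $q$-Deformation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We diagonalize the Fukui–Kawakami chain, the inverse-square spin chain with twisted boundary conditions, for every length, every real twist and any numbers of bosonic and fermionic colours. The energies are given by a closed formula indexed by words. The Hamiltonian belongs to an explicit commuting family with simple joint spectrum. We prove the same results for a $q$-deformation of the chain with arbitrary twist.

## I. Introduction

The Haldane–Shastry chain [H], [S] is obtained by wrapping the infinite spin chain with inverse-square exchange around a ring of $N\ge2$ sites. It has a Yangian symmetry coming from Dunkl operators [P], [BGHP]. Its levels and their multiplicities are those of a classical nearest-neighbour chain [BBH].

In 1996 Fukui and Kawakami [FK1], [FK2] wrapped the same chain with a twist. Let $V$ be a superspace with an orthonormal homogeneous basis $e_1,\dots,e_n$. We call the indices colours, and put $\sigma_a=1$ if $e_a$ is even and $\sigma_a=-1$ if it is odd. Let $P_{jk}$ be the graded exchange of sites $j,k$ in $V^{\otimes N}$. Let $\hat\phi=\mathrm{diag}(\phi_1,\dots,\phi_n)$ be real and $g=e^{2\pi\mathrm i\hat\phi}$. The Hamiltonian is
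$$H(\phi)=\frac{N^2}{4\pi^2}\sum_{j<k}\ \sum_{l\in\mathbb Z}\frac{1-g_j^{\,l}g_k^{-l}P_{jk}}{(j-k+lN)^2}.\tag{I.1}$$
After shifting the $\phi_a$ by integers and renumbering the colours, we may assume that
$$\phi_1\ge\dots\ge\phi_n\ge\phi_1-1.\tag{I.2}$$
The spin $1/2$ chain has two even colours $1=\uparrow$, $2=\downarrow$ and one parameter $\varphi=\phi_1-\phi_2$.

Fukui and Kawakami found eigenstates of Jastrow type and described their energies by an asymptotic Bethe ansatz. Liu and Wang [LW] constructed constants of motion. The most recent study is that of Klabbers and Lefebvre [KLe], for spin $1/2$ and rational $\varphi$. They express $H(\phi)$ through the untwisted Hamiltonian and a Yangian charge. They construct eigenvectors from Yangian highest weight vectors and analyse the two-magnon sector. They also identify the case $\varphi=1/2$ with the chain of [BFG], which has a free fermion spectrum. For general twist they obtain only part of the spectrum, and they leave open the construction of a full eigenbasis and of a set of commuting Hamiltonians.

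We solve these problems. Put
$$h(a,b)=\phi_a-\phi_b+\begin{cases}1&\text{if }a>b,\text{ or if }a=b\text{ and }\sigma_a=-1,\\0&\text{otherwise.}\end{cases}$$
If $\phi_a-\phi_b$ is not an integer, $h(a,b)$ is its fractional part. Let $U=\bigotimes_{j=1}^Ne^{2\pi\mathrm i j\hat\phi/N}$.

**Main Theorem.** *The space $V^{\otimes N}$ has an orthogonal basis $\xi_{\mathbf a}$, indexed by the words $\mathbf a\in\{1,\dots,n\}^N$ and independent of $\phi$, such that $U^{-1}\xi_{\mathbf a}$ is an eigenvector of $H(\phi)$ with eigenvalue*
$$E_{\mathbf a}=\sum_{j=1}^{N-1}\varepsilon(j)\,h(a_j,a_{j+1}),\qquad \varepsilon(j)=\frac{j(N-j)}2 .\tag{I.3}$$
*Moreover, $H(\phi)$ commutes with an explicit commuting family of Hermitian operators whose joint spectrum is simple.*

The theorem extends, with a deformed $\varepsilon$ and without the assertions about the scalar product, to a $q$-deformation of (I.1). This deformation includes the chain of Uglov and Lamers [U], [L] and the trigonometric spin $1/2$ chain of Matushko and Zotov [MZ], [KLa].

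The main observation is that the twist enters linearly, with the frozen Dunkl–Cherednik operators as coefficients. All eigenvectors can then be produced from the constant function by intertwiners. The intertwiners are those of Knop and Sahi [KS] and Cherednik [C], and the calculation with them is the seminormal one, as in [R]. The passage from Cherednik operators to $q$-deformed chains follows the method of [U], [LPS]. Eigenbases of Gelfand–Tsetlin type for untwisted models appear in [TU], and Yangian descendants are studied in [JLM].

Section 1 diagonalizes an abstract system of intertwiners. Section 2 realizes spin states as wave functions. Section 3 proves the Main Theorem and gives closed formulas for spin $1/2$. Section 4 treats the $q$-deformation.

## 1. Intertwiners and Words

Fix $q>0$. Put $[k]=(q^k-q^{-k})/(q-q^{-1})$ and
$$\kappa_j=\frac{q^{N+1-2j}-[N]/N}{q-q^{-1}},\qquad \varepsilon(j)=\kappa_1+\dots+\kappa_j=\frac{q^{N-j}[j]-j[N]/N}{q-q^{-1}}.\tag{1.1}$$
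At $q=1$ we take limits, so that $\kappa_j=(N+1)/2-j$ and $\varepsilon(j)=j(N-j)/2$. The $\kappa_j$ are strictly decreasing and have sum zero. Hence $\varepsilon(0)=\varepsilon(N)=0$, and $\varepsilon(j)>0$ for $0<j<N$.

**Definition 1.1.** A *frozen system* is a vector space $M$ of dimension $N!$ with operators $T_1,\dots,T_{N-1}$, $y_1,\dots,y_N$, $H_0$, an invertible operator $\Phi$ and a vector $\mathbf 1\ne0$, such that
$$(T_i-q)(T_i+q^{-1})=0,\qquad [T_i,H_0]=0,\qquad [T_i,y_l]=0\quad(l\ne i,i+1),\tag{1.2a}$$
$$y_iT_i-T_iy_{i+1}=T_iy_i-y_{i+1}T_i=(q-q^{-1})y_i+[N]/N,\tag{1.2b}$$
$$y_i\Phi=\Phi y_{i+1}\quad(y_{N+1}=y_1),\qquad H_0\Phi=\Phi(H_0+y_1),\tag{1.2c}$$
$$y_i\mathbf 1=\kappa_i\mathbf 1,\qquad H_0\mathbf 1=0.\tag{1.2d}$$

We write a permutation as a sequence $w=(w_1,\dots,w_N)$. The sequence $ws_i$ has the entries in places $i,i+1$ interchanged. Let $\mathrm{Des}(w)$ be the set of $j$ such that $j+1$ stands to the left of $j$, and put
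$$E(w)=\sum_{j\in \mathrm{Des}(w)}\varepsilon(j).$$
A vector $v$ has *weight* $w$ if $y_iv=\kappa_{w_i}v$ for all $i$. For $d\ne0$ put $\beta(d)=q^d/[d]$. Then
$$\beta(d)-q=-[d-1]/[d],\qquad \beta(d)+q^{-1}=[d+1]/[d].\tag{1.3}$$

**Theorem 1.1.** *A frozen system has a basis $v_w$, $w\in S_N$, in which $v_w$ has weight $w$ and $H_0v_w=E(w)v_w$. Put $d=w_{i+1}-w_i$. If $d=\pm1$, then $T_iv_w=\pm q^{\pm1}v_w$. If $|d|\ge2$, then $(T_i-\beta(d))v_w$ is a nonzero multiple of $v_{ws_i}$.*

**Proof.** Call $w$ good if some $v\ne0$ of weight $w$ satisfies $H_0v=E(w)v$. The identity is good by (1.2d). Let $w$ be good, with vector $v$.

By (1.2c), $\Phi v$ has weight $(w_2,\dots,w_N,w_1)$ and $H_0$-eigenvalue $E(w)+\kappa_j$, where $j=w_1$. Moving $j$ from the first place to the last creates the descent $j$, if $j<N$, and destroys the descent $j-1$, if $j>1$. This changes $E$ by $\varepsilon(j)-\varepsilon(j-1)=\kappa_j$. Thus rotation preserves goodness.

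The right side of (1.2b) acts on $v$ by the scalar
$$q^{N+1-2w_i}=\beta(d)(\kappa_{w_i}-\kappa_{w_{i+1}}).$$
It follows from (1.2a,b) that $(T_i-\beta(d))v$ has weight $ws_i$ and $H_0$-eigenvalue $E(w)$. If $|d|\ge2$, then $T_i-\beta(d)$ is invertible by (1.3), and $\mathrm{Des}(ws_i)=\mathrm{Des}(w)$. Thus $ws_i$ is good.

These moves are reversible, and they connect all permutations. To see this, write $w$ around a circle. Any two neighbours that are not consecutive integers may be exchanged. Suppose that $1,\dots,k$ already form a block in this order. The entries between this block and $k+1$ are at least $k+2$, so each of them can be moved through the block. Then $1,\dots,k+1$ form a block, and we continue by induction.

We obtain $N!$ nonzero vectors of distinct weights, hence a basis. If $|d|=1$, the vector $(T_i-\beta(d))v_w$ is a multiple of $v_{ws_i}$ and has eigenvalue $E(w)$. But $E(ws_i)-E(w)=\pm\varepsilon(j)\ne0$ for some $j$, so this vector is zero. ∎

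Let $c=(c_1\le\dots\le c_N)$ be a sorted word. Its maximal sets of places with equal colours are called blocks. Put
$$M_c=\{\psi\in M:\ T_i\psi=\sigma q^{\sigma}\psi\ \text{ whenever }c_i=c_{i+1},\ \text{where }\sigma=\sigma_{c_i}\}.$$
A permutation $w$ determines a rearrangement $\mathbf a$ of $c$ by $a_{w_i}=c_i$. Let $M^{\mathbf a}$ be the span of the $v_w$ that determine $\mathbf a$.

**Theorem 1.2.** *We have $M_c=\bigoplus_{\mathbf a}(M_c\cap M^{\mathbf a})$, and each summand has dimension at most one. On $M_c\cap M^{\mathbf a}$ the operator $H_0+\sum_i\phi_{c_i}y_i$ acts by $\sum_{j}\varepsilon(j)h(a_j,a_{j+1})$.*

**Proof.** If $c_i=c_{i+1}$, then $T_i$ preserves every $M^{\mathbf a}$. This gives the decomposition.

Let $\psi=\sum\psi_wv_w$ lie in $M_c\cap M^{\mathbf a}$. Exactly one of the permutations determining $\mathbf a$ increases on even blocks and decreases on odd blocks. Call it $w^{\mathbf a}$. Any other such $w$ has places $i,i+1$ in one block, of sign $\sigma$, with $\sigma d<0$, where $d=w_{i+1}-w_i$.

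Compare the coefficients of $v_w$ in $T_i\psi=\sigma q^\sigma\psi$, noting that $\beta(d)\ne\sigma q^\sigma$. If $|d|=1$, we get $\psi_w=0$. If $|d|\ge2$, we get that $\psi_w$ is a fixed multiple of $\psi_{ws_i}$. Sort $w$ into $w^{\mathbf a}$ by such exchanges. It follows that $\psi_{w^{\mathbf a}}$ determines $\psi$. It also follows that $\psi_w=0$ unless $\mathrm{Des}(w)=\mathrm{Des}(w^{\mathbf a})$.

Hence $H_0\psi=E(w^{\mathbf a})\psi$. The descents of $w^{\mathbf a}$ are the $j$ with $a_j>a_{j+1}$, and the $j$ for which $a_j=a_{j+1}$ is an odd colour. Finally, $\sum_i\phi_{c_i}y_i$ acts on $M^{\mathbf a}$ by
$$\sum_j\phi_{a_j}\kappa_j=\sum_{j=1}^{N-1}\varepsilon(j)(\phi_{a_j}-\phi_{a_{j+1}}).$$
Adding the two eigenvalues gives the result. ∎

## 2. Wave Functions of Spin States

Define $\mathsf T$ on $V\otimes V$ by
$$\mathsf T(e_a\otimes e_b)=\begin{cases}P(e_a\otimes e_b)+(q-q^{-1})e_a\otimes e_b,&a<b,\\ \sigma_aq^{\sigma_a}e_a\otimes e_a,&a=b,\\ P(e_a\otimes e_b),&a>b,\end{cases}$$
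and let $\mathsf T_i$ act on sites $i,i+1$. On functions of $z=(z_1,\dots,z_N)$, let $s_{jk}$ exchange $z_j$ and $z_k$. Put $s_i=s_{i,i+1}$ and
$$T_i=q+\frac{qz_i-q^{-1}z_{i+1}}{z_i-z_{i+1}}(s_i-1).\tag{2.1}$$
These are the two standard representations of the Hecke algebra. Both families satisfy the braid relations and the quadratic relation in (1.2a). Consequently
$$\check R(u)=\frac{u\mathsf T-\mathsf T^{-1}}{qu-q^{-1}}$$
satisfies the Yang–Baxter equation and $\check R(u)\check R(u^{-1})=1$. The operators
$$\tilde s_i=\check R_i(z_{i+1}/z_i)\,s_i$$
therefore define an action of $S_N$ on $V^{\otimes N}$-valued functions. At $q=1$ we have $T_i=s_i$ and $\check R=P$.

**Definition 2.1.** A $V^{\otimes N}$-valued function $F$ is *symmetric* if it is fixed by all $\tilde s_i$. By (2.1), this is equivalent to
$$T_iF=\mathsf T_iF,\qquad 1\le i<N.\tag{2.2}$$

Put $\zeta_j=e^{-2\pi\mathrm ij/N}$. Let $\Omega$ be the $S_N$-orbit of $\zeta=(\zeta_1,\dots,\zeta_N)$, and let $M$ be the space of scalar functions on $\Omega$. All the operators above are regular on $\Omega$. The orbit is free, so each $v\in V^{\otimes N}$ extends to a unique symmetric function $F^v$ on $\Omega$ with $F^v(\zeta)=v$.

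Write $F_{\mathbf a}$ for the component of $F$ along $e_{a_1}\otimes\dots\otimes e_{a_N}$. Let $V_c$ be the span of the basis vectors whose words are rearrangements of the sorted word $c$. The *wave function* of $v\in V_c$ is $F^v_c\in M$.

**Theorem 2.1.** *Suppose that the operators (2.1) on $M$ are part of a frozen system. Then $v\mapsto F_c^v$ is an isomorphism $V_c\to M_c$. There is a basis $\xi_{\mathbf a}$ of $V^{\otimes N}$, independent of $\phi$, with the following properties.*

1. *An operator that preserves each $V_c$ and acts on wave functions as $H_0+\sum_i\phi_{c_i}y_i$ has eigenvalue $\sum_j\varepsilon(j)h(a_j,a_{j+1})$ on $\xi_{\mathbf a}$.*
2. *The formula $\sum_{i:\,c_i=b}y_i^{\,r}$ on wave functions defines an operator $J_{b,r}$ with eigenvalue $\sum_{j:\,a_j=b}\kappa_j^r$ on $\xi_{\mathbf a}$. These operators, for $1\le b\le n$ and $0\le r\le N$, commute and have simple joint spectrum.*

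**Proof.** Equation (2.2) shows that $F_c^v\in M_c$. Suppose that $a_i<a_{i+1}$, and let $\mathbf a'$ be obtained from $\mathbf a$ by exchanging these letters. Then (2.2) gives
$$F_{\mathbf a'}=\pm T_i^{-1}F_{\mathbf a}.\tag{2.3}$$
Thus $F_c^v$ determines $F^v$, and the map is injective. By Theorem 1.2, $\dim M_c\le\dim V_c$. So the map is bijective, and every $M_c\cap M^{\mathbf a}$ is a line.

Let $\xi_{\mathbf a}$ have its wave function on this line. Assertion 1 is Theorem 1.2. The operator in assertion 2 acts on $M^{\mathbf a}$ by the stated scalar. The power sums determine each set $\{\kappa_j:a_j=b\}$, and hence the word $\mathbf a$. ∎

## 3. Spectrum and Commuting Hamiltonians of the Fukui–Kawakami Chain

In this section $q=1$. Let $\Pi_j^a$ be the projection onto colour $a$ at site $j$. The following formula extends the spin $1/2$ relation of [KLe].

**Proposition 3.1.** *Under (I.2), $UH(\phi)U^{-1}=\tilde H(\zeta)$, where*
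$$\tilde H(z)=\sum_{j<k}\frac{z_jz_k}{(z_j-z_k)^2}(P_{jk}-1)+\sum_{a<b}(\phi_a-\phi_b)\sum_{j\ne k}\frac{z_k}{z_k-z_j}\,\Pi_j^a\Pi_k^bP_{jk}.$$

**Proof.** For $x\notin\mathbb Z$ and $0<\theta<1$, the Fourier series of $e^{-2\pi\mathrm i\theta x}$ gives
$$\sum_l\frac{e^{2\pi\mathrm i\theta(x+l)}}{x+l}=\frac{\pi e^{\pi\mathrm ix}}{\sin\pi x}.$$
Integrate in $\theta$, starting from $\sum_l(x+l)^{-2}=\pi^2/\sin^2\pi x$. With $u=e^{2\pi\mathrm ix}$ we obtain
$$-\frac1{4\pi^2}\sum_l\frac{e^{2\pi\mathrm i\theta(x+l)}}{(x+l)^2}=\frac u{(u-1)^2}+\theta\,\frac u{u-1},\qquad 0\le\theta\le1.\tag{3.1}$$
Consider the exchange term of (I.1) that leaves colour $a$ at site $j$ and colour $b\ge a$ at site $k$. After conjugation by $U$, its coefficient is the left side of (3.1), with $x=(j-k)/N$ and $\theta=\phi_a-\phi_b$. Here $u=\zeta_k/\zeta_j$. The scalar terms are given by the case $\theta=0$. ∎

On $M$ define $X_{il}=\dfrac{z_l}{z_l-z_i}s_{il}$ for $i<l$, and
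$$y_i=\sum_{l>i}X_{il}-\sum_{l<i}X_{li},\qquad H_0=\sum_{i<l}\frac{z_iz_l}{(z_i-z_l)^2}(s_{il}-1),$$
$$(\Phi\psi)(z)=z_N\,\psi(z_N,z_1,\dots,z_{N-1}).\tag{3.2}$$

**Proposition 3.2.** *With $T_i=s_i$ and the constant function $\mathbf 1$, these operators form a frozen system.*

**Proof.** The relations (1.2a) are immediate. Since $s_iX_{i,i+1}s_i=s_i-X_{i,i+1}$, we have $s_iy_is_i=y_{i+1}+s_i$. This is (1.2b).

For $i<l<N$ we have $\Phi X_{i+1,l+1}\Phi^{-1}=X_{il}$. For $l<N$,
$$\Phi X_{1,l+1}\Phi^{-1}=z_N\frac{z_l}{z_l-z_N}s_{lN}z_N^{-1}=-X_{lN}.$$
Hence $y_i\Phi=\Phi y_{i+1}$ for all $i$. Since $H_0$ commutes with permutations,
$$\Phi^{-1}H_0\Phi=z_1^{-1}H_0z_1=H_0+\sum_{l>1}\frac{z_1z_l}{(z_1-z_l)^2}\Big(\frac{z_l}{z_1}-1\Big)s_{1l}=H_0+y_1.$$
Finally $H_0\mathbf 1=0$. On $\Omega$ we have $\sum_{l\ne i}z_l/(z_l-z_i)=(N-1)/2$, so $y_i\mathbf 1=\big((N-1)/2-(i-1)\big)\mathbf 1=\kappa_i\mathbf 1$. ∎

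**Theorem 3.1.** *The Main Theorem holds, with the commuting family $U^{-1}J_{b,r}U$.*

**Proof.** We have $\tilde H(s_iz)=P_{i,i+1}\tilde H(z)P_{i,i+1}$. Hence $\tilde H(z)F^v(z)$ is the symmetric extension of $\tilde H(\zeta)v$. On symmetric functions $P_{jk}=s_{jk}$. Taking the component $c$, we find that $\tilde H(\zeta)$ acts on wave functions as
$$H_0+\sum_{i<l}(\phi_{c_i}-\phi_{c_l})X_{il}=H_0+\sum_i\phi_{c_i}y_i .$$
Theorem 2.1 now gives the eigenvalues and the commuting family.

The $X_{il}$ are Hermitian on $\ell^2(\Omega)$, so the $v_w$ are orthogonal. The map $V_c\to M_c$ is a multiple of an isometry. Thus the $\xi_{\mathbf a}$ are orthogonal. The $J_{b,r}$ have real eigenvalues in this basis and are therefore Hermitian. ∎

For spin $1/2$ we can give a complete commuting family directly in terms of spin operators. Let $\mathsf L$ be the $N\times N$ matrix with zero diagonal and entries
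$$\mathsf L_{jk}=\frac{\zeta_k}{\zeta_k-\zeta_j}P_{jk}.$$
Put $I_r=\sum_{j,k}\Pi_j^{\uparrow}(\mathsf L^r)_{jk}$. Up to conventions, these are the coefficients of a diagonal entry of the monodromy matrix of [BGHP].

**Theorem 3.2.** *For spin $1/2$,*
$$\Big(1+\sum_{r\ge0}I_r\,x^{-r-1}\Big)\xi_{\mathbf a}=\prod_{j:\,a_j=\uparrow}\Big(1+\frac1{x-\kappa_j}\Big)\xi_{\mathbf a}.\tag{3.3}$$
*The operators $U^{-1}I_rU$, $0\le r<N$, are Hermitian, commute with each other and with $H(\phi)$, and have simple joint spectrum.*

**Proof.** Put $\Delta_j=\sum_{k\ne j}\frac{z_k}{z_k-z_j}s_{jk}$. Then $\Delta_1=y_1$ and $s_{jk}\Delta_js_{jk}=\Delta_k$. For symmetric $F$ this gives
$$\Delta_j^{r+1}F=\sum_{k\ne j}\frac{z_k}{z_k-z_j}P_{jk}\Delta_k^rF.$$
Thus $I_r$ acts on wave functions with $m$ up spins as $\sum_{j\le m}\Delta_j^r$.

Let $G_i=(x-y_i)^{-1}$. Relation (1.2b) gives $s_iG_i=G_{i+1}s_i+G_{i+1}G_i$. A wave function $\psi$ is fixed by $s_1,\dots,s_{m-1}$. Induction on $j\le m$ therefore gives
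$$(x-\Delta_j)^{-1}\psi=s_{j-1}\cdots s_1G_1\psi=G_j\prod_{i<j}(1+G_i)\,\psi .$$
The sum over $j$ telescopes to $\prod_{i\le m}(1+G_i)\psi-\psi$. This proves (3.3).

The coefficient of $x^{-r-1}$ in the logarithm of the product in (3.3) is $\sum_{a_j=\uparrow}\kappa_j^r$ plus a combination of lower power sums. So $I_0$ determines $m$, and for $m<N$ the operators $I_1,\dots,I_m$ determine $\mathbf a$. ∎

**Corollary 3.1.** *The spin $1/2$ levels are indexed by words in $\uparrow,\downarrow$. Each maximal run of down spins, occupying the places $j,\dots,k$, contributes*
$$\varphi\,\varepsilon(j-1)+(1-\varphi)\,\varepsilon(k)$$
*to the energy.*

This is (I.3) with $h(\uparrow,\downarrow)=\varphi$ and $h(\downarrow,\uparrow)=1-\varphi$.

A single down spin at place $N-\mu$ contributes $\frac12\big(\mu(N-\mu)+\varphi(N-2\mu-1)\big)$. This is the twisted dispersion relation of [FK1], [KLe]. The highest weight levels of [KLe] correspond to the words in which every $\downarrow$ is followed by $\uparrow$. The remaining words supply the rest of the spectrum. At $\varphi=1/2$ the energy is $\frac12\sum\varepsilon(j)$, summed over the $j$ with $a_j\ne a_{j+1}$, which recovers the free fermion spectrum of [BFG], [KLe].

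Knowing the spectrum for all twists also gives an exact formula on the affine symmetric group.

**Corollary 3.2.** *Consider the random walk on the affine symmetric group that applies each $N$-periodic transposition $(j,k)$ of $\mathbb Z$, $j\not\equiv k \pmod N$, at rate $N^2/(4\pi^2(j-k)^2)$. Its probability of being at the starting point at time $\tau>0$ is*
$$\prod_{j=1}^{N-1}\frac{1-e^{-\tau\varepsilon(j)}}{\tau\varepsilon(j)},\qquad\varepsilon(j)=\frac{j(N-j)}2.$$

**Proof.** Take $N$ even colours and $c=(1,\dots,N)$. The operators $g_j^lg_k^{-l}P_{jk}$ define a representation of the group on $V_c$, in which the generator of the walk is $-H(\phi)$. Its normalized character, averaged over $\phi\in(\mathbb R/\mathbb Z)^N$, is $1$ at the identity and $0$ elsewhere. The required probability is therefore the average of $\mathrm{Tr}_{V_c}\,e^{-\tau H(\phi)}/N!$. For each rearrangement $\mathbf a$ of $c$, the fractional parts of $\phi_{a_j}-\phi_{a_{j+1}}$ are independent and uniform on $[0,1]$. Now apply (I.3). ∎

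## 4. The $q$-Deformed Twisted Chain

Let $q>0$, $q\ne1$, and put $\vartheta_j=z_j\partial/\partial z_j$.

**Definition 4.1.** Let $\check R^\phi(u)$ agree with $\check R(u)$ on $e_a\otimes e_a$. For $a\ne b$ put
$$\check R^\phi(u)\,e_a\otimes e_b=\frac{(u-1)P(e_a\otimes e_b)+(q-q^{-1})u^{h(b,a)}e_a\otimes e_b}{qu-q^{-1}}.$$
Put $S_j^\phi=\check R_1^\phi(z_1/z_j)\cdots\check R^\phi_{j-1}(z_{j-1}/z_j)$, with $S_1^\phi=1$, and define
$$H_q(\phi)=\frac{[N]}{N(q-q^{-1})}\sum_{j}(S_j^\phi)^{-1}(\vartheta_jS_j^\phi)\Big|_{z=\zeta}.\tag{4.1}$$
Powers are taken with $\log\zeta_j=-2\pi\mathrm ij/N$.

At $\phi=0$ we have $\check R^\phi=\check R$, and (4.1) is the chain of [U], [L]. For spin $1/2$ and $\varphi=1/2$, the matrix $\check R^\phi$ is the symmetric six-vertex matrix. Then (4.1) is, up to conventions, the left trigonometric Matushko–Zotov Hamiltonian in the form given in [KLa]. Expansion to first order in $q-1$, together with (3.1), shows that $H_q(\phi)\to H(\phi)$ as $q\to1$. The proof below does not use these identifications.

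Write $S_j=S_j^0$. The identity
$$\check R^\phi(x/x')=(x'^{\hat\phi}\otimes x^{\hat\phi})\,\check R(x/x')\,(x^{\hat\phi}\otimes x'^{\hat\phi})^{-1}$$
gives $UH_q(\phi)U^{-1}=\tilde H_q(\zeta)$, where
$$\tilde H_q(z)=\frac{[N]}{N(q-q^{-1})}\sum_j\Big(S_j^{-1}(\vartheta_jS_j)+S_j^{-1}\hat\phi_1S_j-\hat\phi_j\Big).\tag{4.2}$$
Here $\hat\phi_j$ denotes $\hat\phi$ acting at site $j$.

Introduce a parameter $p\neq0$, and let $\Gamma_j$ replace $z_j$ by $pz_j$. On rational functions define
$$(\rho f)(z)=f(pz_N,z_1,\dots,z_{N-1}),\qquad \Phi_p=z_N\rho,$$
$$Y_j=T_j\cdots T_{N-1}\,\rho\,T_1^{-1}\cdots T_{j-1}^{-1}.$$
The $Y_j$ are Cherednik's operators [C]. Directly from (2.1),
$$T_i\rho=\rho T_{i+1}\ \ (i\le N-2),\qquad T_{N-1}\rho^2=\rho^2T_1,\qquad T_iz_iT_i=z_{i+1}.$$
These formulas and the braid relations give
$$T_iY_{i+1}T_i=Y_i,\qquad [T_i,Y_l]=0\ \ (l\ne i,i+1),\qquad Y_j\mathbf 1=q^{N+1-2j}\mathbf 1,\tag{4.3}$$
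$$Y_j\Phi_p=\Phi_pY_{j+1}\ \ (j<N),\qquad Y_N\Phi_p=p\,\Phi_pY_1.\tag{4.4}$$
For (4.4), we compute
$$Y_1\Phi_p=z_NT_1\cdots T_{N-2}\,\rho^2T_1^{-1}=\Phi_pY_2,\qquad Y_N\Phi_p=\rho z_1T_1\cdots T_{N-1}\rho=p\,\Phi_pY_1.$$
The remaining cases follow from (4.3) and $T_i\Phi_p=\Phi_pT_{i+1}$.

Let $K=\mathrm{diag}(k_1,\dots,k_n)$, and let $K_1$ be $K$ acting at site $1$. Define
$$\mathsf DF=\sum_jA_jS_j^{-1}K_1\Gamma_j(S_jF),\qquad A_j=\prod_{k\ne j}\frac{qz_j-q^{-1}z_k}{z_j-z_k}.$$

**Proposition 4.1.** *If $F$ is a symmetric rational function, so is $\mathsf DF$. For every sorted word $c$,*
$$(\mathsf DF)_c=\sum_jk_{c_j}Y_jF_c .\tag{4.5}$$

**Proof.** Symmetry gives $S_jF=F(z_j,z_1,\dots,\widehat{z_j},\dots,z_N)$. Hence
$$\mathsf DF=\sum_j\tilde s_{j-1}\cdots\tilde s_1(A_1K_1\Gamma_1F).$$
The function in parentheses is fixed by $\tilde s_2,\dots,\tilde s_{N-1}$, and the sum runs over coset representatives. Thus $\mathsf DF$ is symmetric.

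Now put
$$W_j=T_j\cdots T_{N-1}\,\mathsf T_{j-1}^{-1}\cdots\mathsf T_1^{-1}K_1\rho F.$$
We claim that $\mathsf DF=\sum_jW_j$.

First, the sum is symmetric. We have $T_iK_1\rho F=\mathsf T_{i+1}K_1\rho F$ for $i\le N-2$. The braid relations then give $(T_i-\mathsf T_i)W_j=0$ for $j\ne i,i+1$. The sum $W_i+W_{i+1}$ lies in the image of $T_i+\mathsf T_i^{-1}$, and
$$(T_i-\mathsf T_i)(T_i+\mathsf T_i^{-1})=0.$$
This proves symmetry.

Next, expand the $T_i$ by (2.1) and use the symmetry of $F$ to remove permutations. Both $\mathsf DF$ and $\sum W_j$ take the form $\sum_jC_j(z)\Gamma_jF$, with matrices $C_j$ independent of $F$. In both cases $C_1=A_1K_1$. Indeed, in $\sum W_j$ the variable $z_1$ is shifted only in the term of $W_1$ containing all of $s_1,\dots,s_{N-1}$.

For generic $p$ and $z$, the points $\Gamma_jz$ lie in distinct free orbits. By interpolation and averaging, a symmetric $F$ can take arbitrary values at these points. Symmetry of $\sum_jC_j\Gamma_jF$ for all such $F$ therefore forces
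$$C_{i+1}(z)=\check R_i(z_{i+1}/z_i)\,C_i(s_iz)\,\check R_i\big(z_i/(pz_{i+1})\big).$$
Thus $C_1$ determines all the $C_j$. The claim follows for generic $p$, and hence for all $p$.

Finally, if $a_i\le a_{i+1}$, row $\mathbf a$ of $\mathsf T_i^{-1}$ has a single nonzero entry. It lies in the column obtained by exchanging these two letters. Since $c$ is sorted, row $c$ of $\mathsf T_{j-1}^{-1}\cdots\mathsf T_1^{-1}$ has a single nonzero entry, in a column whose word begins with $c_j$. So $K_1$ contributes the scalar $k_{c_j}$ to $(W_j)_c$. By (2.2),
$$\mathsf T_{j-1}^{-1}\cdots\mathsf T_1^{-1}F=T_1^{-1}\cdots T_{j-1}^{-1}F.$$
Therefore $(W_j)_c=k_{c_j}Y_jF_c$. ∎

Put $p=e^\hbar$ and expand $Y_j=Y_j^0+\hbar Y_j'+\cdots$. On rational functions regular on $\Omega$ define
$$y_j=\frac{Y_j^0-[N]/N}{q-q^{-1}},\qquad H_0=\frac1{q-q^{-1}}\sum_j\Big(Y_j'-\frac{[N]}N\vartheta_j\Big).$$
The operator $\Phi=\Phi_p|_{p=1}$ is again given by (3.2).

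**Proposition 4.2.** *These operators descend to $M$ and, with the $T_i$ and $\mathbf 1$, form a frozen system. The operator $\tilde H_q(\zeta)$ acts on wave functions as $H_0+\sum_j\phi_{c_j}y_j$.*

**Proof.** Take $k_a=e^{\hbar\phi_a}$, and let $F$ be symmetric, rational and regular on $\Omega$. The derivative of $\mathsf DF$ at $\hbar=0$ is the symmetric function
$$\sum_jA_j\Big(\vartheta_j+S_j^{-1}(\vartheta_jS_j)+S_j^{-1}\hat\phi_1S_j\Big)F.$$
On $\Omega$ we have
$$A_j=\prod_{k=1}^{N-1}\frac{q-q^{-1}\zeta_k}{1-\zeta_k}=\frac{[N]}N.$$
The operators $\sum\vartheta_j$ and $\sum\hat\phi_j$ preserve symmetry. Comparison with (4.2) shows that $\tilde H_q(z)F(z)$ is symmetric on $\Omega$. Differentiating (4.5) gives
$$(\tilde H_qF)_c=\Big(H_0+\sum_j\phi_{c_j}y_j\Big)F_c\qquad\text{on }\Omega.\tag{4.6}$$
Every symmetric function on $\Omega$ extends to such an $F$, by interpolation and averaging.

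The operators $y_j$ and $\Phi$ contain no derivatives, so they descend to $M$. To treat $H_0$, take $N$ even colours, $c=(1,\dots,N)$ and $\phi=0$. Any scalar rational $\psi$ regular on $\Omega$ is the component $F_c$ of a symmetric $F$. Indeed, define the other components by (2.3). They are well defined by the braid relations, and (2.2) follows from the quadratic relation. If $\psi$ vanishes on $\Omega$, so does $F$. Then (4.6) shows that $H_0\psi$ vanishes on $\Omega$. Thus $H_0$ descends.

For the same $\psi$, formula (4.5) at $p=1$ and $K=1$ gives $\sum_jY_j^0\psi=(\sum_jA_j)\psi$. Taking $\psi=\mathbf 1$ identifies the multiplier, so
$$\sum_jY_j^0=[N].\tag{4.7}$$

By (4.3), $\sum_jY_j$ commutes with every $T_i$. So does $\sum_j\vartheta_j$. Hence (4.3) gives (1.2a), (1.2b) and (1.2d). Equation (4.4) at $p=1$ gives $y_i\Phi=\Phi y_{i+1}$. It also gives
$$\Big(\sum_jY_j\Big)\Phi_p=\Phi_p\Big(\sum_jY_j+(p-1)Y_1\Big).$$
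Differentiate at $\hbar=0$. The terms containing the derivative of $\Phi_p$ cancel by (4.7), leaving
$$\Big(\sum_j Y_j'\Big)\Phi=\Phi\Big(\sum_j Y_j'+Y_1^0\Big).$$
Since $(\sum\vartheta_j)\Phi=\Phi(\sum\vartheta_j+1)$, we obtain $H_0\Phi=\Phi(H_0+y_1)$. This completes (1.2c). The last assertion of the proposition is (4.6). ∎

**Theorem 4.1.** *For $q>0$, $q\ne1$, the operator $H_q(\phi)$ is diagonalizable. It has an eigenbasis $U^{-1}\xi_{\mathbf a}$, with $\xi_{\mathbf a}$ independent of $\phi$, and eigenvalues*
$$E_{\mathbf a}=\sum_{j=1}^{N-1}\frac{q^{N-j}[j]-j[N]/N}{q-q^{-1}}\;h(a_j,a_{j+1}).$$
*It commutes with the commuting family $U^{-1}J_{b,r}U$, whose joint spectrum is simple. The eigenvalue formula, counted with algebraic multiplicities, holds for all complex $q\ne0$ with $q^{2N}\ne1$.*

**Proof.** Apply Theorem 2.1 to Proposition 4.2. For the last assertion, the characteristic polynomial of (4.1) and $\prod_{\mathbf a}(x-E_{\mathbf a})$ are rational in $q$ and regular when $q\neq0$ and $q^{2N}\ne1$. They agree for positive $q\neq1$, so they agree throughout this range. ∎

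## Discussion

After the on-site rotation $U$, the eigenvectors of the twisted chain are eigenvectors of the untwisted chain. Throughout the range (I.2), the twist only splits the Haldane–Shastry levels, linearly in $\phi$.

Klabbers and Lefebvre suggest that the spinons of the twisted chain are anyons whose exchange parameter depends on $\varphi$. That suggestion is not yet a precise statement, and we do not claim to decide it. Theorem 3.1 shows that, apart from the rotation $U$, the eigenstates carry no dependence on $\varphi$.

The proof rests on the linear dependence on the twist in (3.1). This linearity fails for the hyperbolic interaction $1/\sinh^2$, so the argument does not apply to the twisted elliptic chains obtained by wrapping that interaction.
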